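\documentclass[letterpaper, DIV=14]{scrartcl}

\usepackage{amssymb, amsthm, mathtools}
\usepackage[square,sort,comma,numbers]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sg}{\pmb{\sigma}}
\newcommand{\ta}{\pmb{\tau}}
\newcommand{\tr}{\operatorname{Tr}}

\begin{document}
\title{\raggedright A Short Proof of the Pressure Formulas for Hierarchical Quantum Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\minisec{Abstract}
We give a short, self-contained proof of Manai and Warzel's formula for the pressure of the generalised random energy model (GREM) in random longitudinal and transversal fields. It covers arbitrary distribution functions and integrable fields. We work directly on the binary tree and group the configurations according to the last record of the energy along their branch. This reduces the quantum model to classical ones in a single step, and two moment estimates evaluate the latter. Large deviation principles, cluster estimates, Gaussian comparison and approximation by finite-level models are not needed. The formula for a hierarchical longitudinal field follows from the same estimates.

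\section{Introduction}\label{sec:intro}

Derrida's GREM \cite{Der85} is a mean-field spin glass whose correlations are organised along a tree. Its pressure is known in closed form \cite{CCP87,BK04}, and it remains computable when a transversal field makes the model quantum. For independent energies, the REM, the quantum formula was predicted by Goldschmidt \cite{Gold90} and proved by Manai and Warzel \cite{MW20}, who then treated the general GREM \cite{MW22a}. In \cite{MW22b} they added a longitudinal field, either as a sum over the spins or in the hierarchical form of Derrida and Gardner \cite{DG86}. The two resulting formulas are the basis of their analysis of the de Almeida-Thouless line.

The purpose of this paper is to derive both formulas from textbook inequalities alone. We first state them and then compare the argument with the existing one.

\subsection{The pressure in a random longitudinal field}

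Let $A\colon[0,1]\to[0,1]$ be non-decreasing and right-continuous with $A(1)=1$. The GREM with distribution function $A$ is the centred Gaussian process $U$ on $\cQ_N\coloneqq\{-1,1\}^N$ with
\begin{equation}\label{eq:cov}
\ee[U(\sg)U(\sg')]=NA(q_N(\sg,\sg')),\qquad
q_N(\sg,\sg')\coloneqq\begin{cases}\frac1N\min\{i:\sigma_i\neq\sigma_i'\}&\text{if }\sg\neq\sg',\\ 1&\text{if }\sg=\sg'.\end{cases}
\end{equation}
Write $F_j\sg$ for $\sg$ with its $j$th spin flipped. The Hamiltonian on $\ell^2(\cQ_N)$ and its pressure are
\begin{equation}\label{eq:H}
H_N\coloneqq U-h-B,\qquad (B\psi)(\sg)\coloneqq\sum_{j=1}^N b_j\psi(F_j\sg),\qquad \Phi_N\coloneqq\frac1N\ln\tr e^{-\beta H_N},
\end{equation}
where $U$ and the longitudinal field $h$ act by multiplication. In this subsection
\begin{equation}\label{eq:h}
h(\sg)=\sum_{j=1}^N h_j\sigma_j .
\end{equation}
The sequences $(h_j)$ and $(b_j)$ consist of independent copies of integrable random variables $\mathfrak h$ and $\mathfrak b$. They are independent of each other and of $U$.

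The limit is expressed through
\[
p\coloneqq\ee\big[\ln2\cosh\big(\beta\sqrt{\mathfrak h^2+\mathfrak b^2}\big)\big],\qquad
\lambda(t)\coloneqq\ee[\ln2\cosh t\mathfrak h],\qquad S(t)\coloneqq\lambda(t)-t\lambda'(t),
\]
where $\lambda'(t)=\ee[\mathfrak h\tanh t\mathfrak h]$. For $a>0$ let $\beta_c(a)$ be the unique positive solution $t$ of $at^2/2=S(t)$, and put $\beta_c(0)\coloneqq\infty$. Define
\begin{equation}\label{eq:phi}
\varphi(a)\coloneqq\begin{cases}\lambda(\beta)+a\beta^2/2&\text{if }\beta\le\beta_c(a),\\
\beta\big(a\beta_c(a)+\lambda'(\beta_c(a))\big)&\text{if }\beta>\beta_c(a).\end{cases}
\end{equation}
Finally, $\bar A$ denotes the concave hull of $A$ and $\bar a$ its right derivative.

\begin{theorem}[Manai and Warzel \cite{MW22b}]\label{thm:random}
Let $h$ be given by \eqref{eq:h}. For every $A$, every $\beta\ge0$ and all integrable $\mathfrak h,\mathfrak b$, almost surely
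\begin{equation}\label{eq:random}
\lim_{N\to\infty}\Phi_N=\sup_{0\le z\le1}\left(\int_0^z\varphi(\bar a(x))\,dx+(1-z)p\right).
\end{equation}
As functions of $x$, the density $\varphi(\bar a(x))$ is non-increasing and $\beta_c(\bar a(x))$ is non-decreasing. As a function of $\beta$, the density is convex, and it is strictly increasing apart from the trivial case $\bar a(x)=0$, $\mathfrak h\equiv0$, where it equals $\ln 2$.
\end{theorem}

In the notation of \cite{MW22b}, $\varphi(\bar a(x))$ is $\varphi(\beta,\mathfrak h,x)$. By its monotonicity, the right side of \eqref{eq:random} equals $\int_0^1\max\{\varphi(\bar a(x)),p\}\,dx$. This is the form we prove in Section~\ref{sec:random}.

\subsection{The pressure in a hierarchical longitudinal field}

Now fix a configuration $\sg^0\in\cQ_N$ and replace \eqref{eq:h} by
\begin{equation}\label{eq:hh}
h(\sg)=N\eta(q_N(\sg,\sg^0)).
\end{equation}
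We assume that $\eta\colon[0,1]\to\rr$ is bounded and continuous from at least one side at each point of $[0,1)$. This includes the regular fields of \cite{MW22b}, which are uniform limits of step functions, with steps taken right-continuous as in the proof given there. Some condition of this kind is necessary, since $H_N$ does not depend on the value of $\eta$ at an irrational point.

For $0\le y\le z\le1$ let $\bar a^{(y,z)}$ be the right derivative of the concave hull of $x\mapsto A(y+x)-A(y)$ on $[0,z-y]$. In the next theorem $\varphi$ and $p$ are evaluated at $\mathfrak h=0$. Thus $\varphi(a)=\ln2+a\beta^2/2$ if $a\beta^2\le2\ln2$, and $\varphi(a)=\beta\sqrt{2a\ln2}$ otherwise.

\begin{theorem}[Manai and Warzel \cite{MW22b}]\label{thm:hier}
Let $h$ be given by \eqref{eq:hh}. For every $A$, every $\beta\ge0$ and every integrable $\mathfrak b$, almost surely
\begin{equation}\label{eq:hier}
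\begin{split}
\lim_{N\to\infty}\Phi_N&=\sup_{0\le y\le z\le1}\left(\beta\eta(y)+\int_0^{z-y}\varphi(\bar a^{(y,1)}(x))\,dx+(1-z)p\right)\\
&=\sup_{0\le y\le z\le1}\left(\beta\eta(y)+\int_0^{z-y}\varphi(\bar a^{(y,z)}(x))\,dx+(1-z)p\right).
\end{split}
\end{equation}
\end{theorem}

The proof is given in Section~\ref{sec:hier}.

\subsection{Relation to earlier work}

The only previous proofs of these theorems that we know are those in \cite{MW22b}. There, Theorem~\ref{thm:random} is obtained in four stages. The classical $n$-level GREM is solved by a large deviation analysis and a constrained optimisation in $2n$ variables, extending \cite{BK08,AK14,AP19}. The transversal field is added by iterating the peeling principle of \cite{MW22a}, which builds on the cluster estimates of \cite{MW20}. Slepian's lemma then locates the optimal cut. Finally, Gaussian interpolation leads from step functions to general $A$. Theorem~\ref{thm:hier} is deduced there from the main results of \cite{MW22a}.

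We use none of these results, but we keep two ideas from \cite{MW20,MW22a}. For a lower bound one inserts a partly classical, partly paramagnetic trial state. For an upper bound one deletes a sparse set of edges of the cube; see also \cite{KMW25}. The main new ingredient is the choice of these edges in Lemma~\ref{lem:quantum}, which handles all levels of an arbitrary $A$ at once. Their effect is estimated by orienting them, a known device for bounding the spectral radius of a graph (see e.g.\ \cite{Hay06}).

The tools in the classical part are known as well. Arguin and Kistler \cite{AK14} observed that fractional moments give the sharp upper bound for the REM in a random field. Iterating this along the tree gives a bound of the type obtained for the GREM by Giardin\`a and Starr \cite{GS07}. The lower bound uses the size-biased measure of branching random walks \cite{Lyo97} and a truncated second moment; see \cite{Ho23} for such a truncation at high temperature and without fields. That concentration can repair a weak second moment bound goes back to Frieze \cite{Fri90}. Here a summation by parts, \eqref{eq:abel} below, shows directly that the two bounds match, so that no constrained optimisation remains.

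\section{Proof of Theorem~\ref{thm:random}}\label{sec:random}

After some preparations, the proof has three steps:
\begin{itemize}
\item[1.] We estimate the classical partition function of the first $k$ spins (Lemma~\ref{lem:classical}).
\item[2.] We show that, to leading order, the quantum system is classical on its first $k$ spins and a free paramagnet on the others, for the best choice of $k$ (Lemma~\ref{lem:quantum}).
\item[3.] The two lemmas give the formula at finite $N$ (Proposition~\ref{prop:finite}), and we pass to the limit by dominated convergence.
\end{itemize}

\subsection{Preparations}\label{sec:prep}

Both theorems are trivial at $\beta=0$, so let $\beta>0$. The following lemma is one-variable calculus. It is proved in the appendix, together with the monotonicity and convexity claims of Theorem~\ref{thm:random}.

\begin{lemma}\label{lem:phi}
Let $f_a(u)\coloneqq\lambda(u)+au^2/2$ for $a\geq 0$. The number $t=t(a)\coloneqq\min\{\beta,\beta_c(a)\}$ is positive, non-increasing in $a$, and satisfies $at^2/2\le S(t)$. Moreover,
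\begin{equation}\label{eq:three}
\varphi(a)=f_a(t)+(\beta-t)f_a'(t)=\frac\beta t f_a(t)=\min_{0<u\le\beta}\frac\beta u f_a(u).
\end{equation}
The function $\varphi$ is positive, continuous, concave and non-decreasing, and $\varphi(a)=\mathcal O(1+\sqrt a)$.
\end{lemma}

\noindent\textbf{Standard inequalities.}
Apart from elementary properties of concave functions and basic probability, we use only the following.
\begin{itemize}
\item[(a)] For self-adjoint matrices, $\tr e^X$ is monotone in $X$ and does not increase if $X$ is compressed to a subspace, by the min-max principle. In particular $|\ln\tr e^X-\ln\tr e^Y|\le\|X-Y\|$. The Peierls-Bogoliubov inequality states that $\ln\tr e^{X+Y}\ge\ln\tr e^X+\tr(Ye^X)/\tr e^X$; see \cite{Car10}.
\item[(b)] An $L$-Lipschitz function of a standard Gaussian vector deviates from its mean by $r$ or more with probability at most $2e^{-r^2/(2L^2)}$. For a function of $n$ independent variables, each of which can change its value by at most $c$, the bound is $2e^{-2r^2/(nc^2)}$; see \cite{BLM13}.
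\item[(c)] Kolmogorov's inequality: independent centred $X_j$ satisfy $\pp(\max_i|\sum_{j\le i}X_j|\ge r)\le r^{-2}\sum_j\ee X_j^2$. The Paley-Zygmund inequality: $W\ge0$ satisfies $\pp(W\ge\ee W/2)\ge(\ee W)^2/(4\,\ee W^2)$.
\end{itemize}

\noindent\textbf{Reduction to bounded fields.}
Replace every $h_j$ and $b_j$ of modulus larger than $M$ by zero. By (a) and the strong law of large numbers, this changes $\Phi_N$ almost surely by at most $\beta\delta_M+o(1)$, where
\[
\delta_M\coloneqq\ee[|\mathfrak h|;|\mathfrak h|>M]+\ee[|\mathfrak b|;|\mathfrak b|>M].
\]
It changes $p$, and by the last expression in \eqref{eq:three} also $\varphi$, by at most $\beta\delta_M$. Since $\delta_M\to0$ as $M\to\infty$, we may assume $|\mathfrak h|,|\mathfrak b|\le M$ in both theorems. From now on $C$ and the constants in $\mathcal O(\cdot)$ depend only on $\beta$ and $M$, and $N$ is large in terms of these two numbers.

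\medskip
\noindent\textbf{The model on the tree.}
Let $0\le n\le N$ and let $v_0,\dots,v_n\ge0$ have sum at most $N$. To every word $\sigma_1\cdots\sigma_j$ of length $0\le j\le n$ attach an independent centred Gaussian variable of variance $v_j$. We denote it by $g_j(\sg)$ for any $\sg$ beginning with this word, and set
\begin{equation}\label{eq:Z}
V_k\coloneqq g_0+\dots+g_k,\qquad Z\coloneqq\tr_{\ell^2(\cQ_n)}e^{\beta(V_n+h+B)},
\end{equation}
where $h$ and $B$ are the fields \eqref{eq:h} and \eqref{eq:H} on $n$ spins. We extend $A$ and $\bar A$ by the value $1$ to $[0,\infty)$. Comparing covariances shows that $-U$ has the law of $V_N$ if
\begin{equation}\label{eq:v}
n=N\quad\text{and}\quad v_0+\dots+v_k=NA\big((k+1)/N\big)\quad\text{for }0\le k\le N.
\end{equation}
The classical and paramagnetic partition functions are
\[
Z_k\coloneqq\sum_{\sg\in\cQ_k}e^{\beta(V_k(\sg)+\sum_{j\le k}h_j\sigma_j)},\qquad
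P_k\coloneqq\prod_{j=k+1}^n2\cosh\Big(\beta\sqrt{h_j^2+b_j^2}\Big),\qquad 0\le k\le n.
\]
Let $X$ be one of $\ln Z$, $\ln Z_k$, $\ln(Z_kP_k)$. By (a) and the Cauchy-Schwarz inequality, $X$ is a $\beta\sqrt N$-Lipschitz function of the standardised Gaussian variables. One pair $(h_j,b_j)$ can change it by at most $4\beta M$. Applying (b) first for given fields, and then to the conditional mean, gives
\begin{equation}\label{eq:conc}
\pp(|X-\ee X|\ge r)\le4e^{-r^2/(CN)}\qquad\text{for all }r>0 .
\end{equation}

\noindent\textbf{The discrete concave hull.}
Let $\bar v_1\ge\dots\ge\bar v_n\ge0$ be the increments of the concave hull of $k\mapsto v_0+\dots+v_k$ on $\{0,\dots,n\}$. The hull exceeds this function by $\Delta_k\coloneqq\sum_{j=1}^k(\bar v_j-v_j)\ge0$. We call $k$ a \emph{contact point} if $\Delta_k=0$. This is the case for $k=0$, for $k=n$, and whenever $\bar v_k>\bar v_{k+1}$. Hence, for any function $\chi$ and $1\le k\le n$,
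\begin{equation}\label{eq:abel}
\sum_{j=1}^k\chi(\bar v_j)(\bar v_j-v_j)=\chi(\bar v_k)\Delta_k+\sum_{j=1}^{k-1}\big(\chi(\bar v_j)-\chi(\bar v_{j+1})\big)\Delta_j=\chi(\bar v_k)\Delta_k .
\end{equation}
Thus replacing $v_j$ by $\bar v_j$ in $\sum_{j\le k}\chi(\bar v_j)v_j$ can only increase the sum if $\chi\ge0$, and does not change it if $k$ is a contact point.

\subsection{The classical model: two moment bounds}

\begin{lemma}\label{lem:classical}
Let $\Sigma_k\coloneqq\sum_{j=1}^k\varphi(\bar v_j)$. Then $\ee\ln Z_k\le\Sigma_k$ for all $0\le k\le n$. If $k$ is a contact point, then also $\ee\ln Z_k\ge\Sigma_k-CN^{3/4}$.
\end{lemma}

\begin{proof}
The centred variable $g_0$ does not affect $\ee\ln Z_k$, so we assume $g_0=0$ and $k\ge1$. Put $t_j\coloneqq t(\bar v_j)$, so that $0<t_1\le\dots\le t_k\le\beta$.

\medskip
\noindent\textbf{Step 1: Upper bound.}
Condition on the fields, and write $\|Y\|_m$ for the $m$th root of the conditional mean of $Y^m$. Let $Y_j$ be the classical partition function of the spins $j+1,\dots,k$ below a fixed word of length $j$. Then $Y_0=Z_k$, $Y_k=1$, and in law
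\[
Y_{j-1}=e^{\beta(g^++h_j)}Y_j^++e^{\beta(g^--h_j)}Y_j^-,
\]
with independent copies $g^\pm$ of $g_j$ and $Y_j^\pm$ of $Y_j$. Let $m_j\coloneqq t_j/\beta\le1$. Since $(x+y)^{m_j}\le x^{m_j}+y^{m_j}$,
\[
\ln\|Y_{j-1}\|_{m_j}\le\frac1{m_j}\Big(\frac{t_j^2v_j}2+\ln2\cosh t_jh_j\Big)+\ln\|Y_j\|_{m_j}.
\]
By Jensen's inequality, $\|Y_j\|_{m_j}\le\|Y_j\|_{m_{j+1}}$ for $j<k$, and the conditional mean of $\ln Z_k$ is at most $\ln\|Y_0\|_{m_1}$. We iterate, average over the fields, and use \eqref{eq:abel} and \eqref{eq:three}:
\[
\ee\ln Z_k\le\sum_{j=1}^k\frac\beta{t_j}f_{v_j}(t_j)\le\sum_{j=1}^k\frac\beta{t_j}f_{\bar v_j}(t_j)=\Sigma_k .
\]

\noindent\textbf{Step 2: Lower bound.}
Split the $j$th term of the exponent as $\beta(g_j(\sg)+h_j\sigma_j)=\xi_j(\sg)+\zeta_j(\sg)$, where
\[
\xi_j(\sg)\coloneqq t_j\big(g_j(\sg)+h_j\sigma_j\big)-\frac{t_j^2v_j}2-\ln2\cosh t_jh_j ,
\]
and put $w(\sg)\coloneqq\exp\sum_{j=1}^k\xi_j(\sg)$. Given the fields, $e^{\xi_j(\sg)}$ has mean $\nu_j(\sigma_j)\coloneqq e^{t_jh_j\sigma_j}/(2\cosh t_jh_j)$, and $\nu_j(1)+\nu_j(-1)=1$. Therefore
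\[
\ee_\qq[\,\cdot\,]\coloneqq\ee\sum_{\sg\in\cQ_k}w(\sg)\,(\,\cdot\,)
\]
defines a probability measure $\qq$ on pairs of a disorder sample and a configuration. Since $w$ is a product, the triples $(h_j,\sigma_j,g_j(\sg))$ are independent under $\qq$. Here $h_j$ has its original law, $\sigma_j$ has conditional law $\nu_j$, and $g_j(\sg)$ is an independent Gaussian variable with mean $t_jv_j$ and variance $v_j$. In particular $\ee_\qq[g_j+h_j\sigma_j]=f'_{v_j}(t_j)$, and so
\[
\ee_\qq\xi_j=\frac{t_j^2v_j}2-S(t_j),\qquad \ee_\qq\zeta_j=f_{v_j}(t_j)+(\beta-t_j)f'_{v_j}(t_j).
\]
Both expressions are affine in $v_j$, with coefficients determined by $\bar v_j$. As $k$ is a contact point, \eqref{eq:abel} and Lemma~\ref{lem:phi} give
\[
\sum_{j=1}^i\ee_\qq\xi_j\le\sum_{j=1}^i\Big(\frac{t_j^2\bar v_j}2-S(t_j)\Big)\le0\quad\text{for all }i\le k,\qquad\sum_{j=1}^k\ee_\qq\zeta_j=\Sigma_k .
\]
Call $\sg$ \emph{good} if $\sum_{j\le i}\xi_j(\sg)\le r$ for all $i\le k$ and $\sum_{j\le k}\zeta_j(\sg)\ge\Sigma_k-r$. The $\qq$-variances of $\xi_j$ and $\zeta_j$ are at most $\beta^2v_j+C$. By Kolmogorov's inequality there is thus some $0<r\le C\sqrt N$ with $\qq(\sg\text{ is good})\ge1/2$. The variable $W\coloneqq\sum_{\sg\text{ good}}w(\sg)$ then satisfies
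\[
\ee W\ge\tfrac12,\qquad Z_k\ge e^{\Sigma_k-r}\,W .
\]
To bound $\ee W^2$, let the longest common prefix of $\sg$ and $\sg'$ have length $i$. If $\sg'$ is good, then $w(\sg')\le e^r\exp\sum_{j>i}\xi_j(\sg')$. Given the fields, the right side is independent of $w(\sg)$ and has mean $e^r\prod_{j>i}\nu_j(\sigma'_j)$. For fixed $\sg$ and $i$, the sum of these means over $\sg'$ is at most $e^r$. Summing over $\sg$ and $0\le i\le k$ yields $\ee W^2\le(k+1)e^r$. By the Paley-Zygmund inequality,
\[
\pp\big(\ln Z_k\ge\Sigma_k-r-\ln4\big)\ge\pp\big(W\ge\tfrac14\big)\ge\frac{e^{-r}}{16(N+1)} .
\]
In view of \eqref{eq:conc}, this forces
\[
\Sigma_k-r-\ln4-\ee\ln Z_k\le\sqrt{CN\big(r+\ln(64(N+1))\big)}=\mathcal O(N^{3/4}).\qedhere
\]
\end{proof}

\subsection{From the classical to the quantum model: cutting at the last record}

The edges of the cube are the pairs $\{\sg,F_j\sg\}$. The next lemma bounds the cost of deleting some of them.

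\begin{lemma}\label{lem:cut}
Partition $\cQ_n$ into cells, and let $B'$ be $B$ with all matrix elements between different cells set to zero. Suppose that every edge between different cells is assigned to one of its endpoints, and that no configuration receives more than $d$ edges. Then $\|B-B'\|\le2M\sqrt{dn}$.
\end{lemma}

\begin{proof}
Let $J(\sg)$ be the set of directions of the edges assigned to $\sg$, and $(D\psi)(\sg)\coloneqq\sum_{j\in J(\sg)}b_j\psi(F_j\sg)$. Then $B-B'=D+D^*$, and by the Cauchy-Schwarz inequality
\[
\|D\psi\|^2\le dM^2\sum_{\sg}\sum_{j=1}^n|\psi(F_j\sg)|^2=dM^2n\,\|\psi\|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:quantum}
We have $\displaystyle 0\le\ee\ln Z-\max_{0\le k\le n}\big(\ee\ln Z_k+(n-k)p\big)\le CN^{7/8}$.
\end{lemma}

\begin{proof}
Let $B_{>k}$ be the part of $B$ which flips the spins $j>k$, and $X_k\coloneqq\beta(V_k+h+B_{>k})$. This operator preserves the first $k$ spins and acts on the others as a sum of one-spin operators. Hence $\tr e^{X_k}=Z_kP_k$, and $\ee\ln(Z_kP_k)=\ee\ln Z_k+(n-k)p$.

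\medskip
\noindent\textbf{Step 1: Lower bound.}
With $\rho\coloneqq e^{X_k}/\tr e^{X_k}$, the Peierls-Bogoliubov inequality gives
\[
\ln Z\ge\ln(Z_kP_k)+\beta\tr\rho\,(B-B_{>k})+\beta\tr\rho\,(V_n-V_k).
\]
The second term vanishes because $\rho$ preserves the first $k$ spins. The third has mean zero because $V_n-V_k$ is centred and independent of $\rho$.

\medskip
\noindent\textbf{Step 2: The cells.}
Put $\varepsilon\coloneqq2N^{-1/8}$. Let $\kappa(\sg)$ be the smallest maximiser, that is the time of the last strict record, of
\[
k\mapsto V_k(\sg)-\varepsilon k,\qquad 0\le k\le n .
\]
The cell of a word $\ta$ of length $k$ consists of those $\sg$ which begin with $\ta$ and have $\kappa(\sg)=k$. These cells partition $\cQ_n$. Let $B'$ be the associated operator from Lemma~\ref{lem:cut}.

On the cell of $\ta$ we have $V_n\le V_k+\varepsilon N$, and $B'$ coincides with the compression of $B_{>k}$. So the block of $\beta(V_n+h+B')$ on this cell is bounded above by the compression of $X_k+\beta\varepsilon N$. By (a), the trace of its exponential is at most $e^{\beta\varepsilon N}$ times the trace of $e^{X_k}$ over all configurations beginning with $\ta$. Summing over all words gives
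\begin{equation}\label{eq:blocks}
Z\le e^{\beta\|B-B'\|}\,\tr e^{\beta(V_n+h+B')}\le e^{\beta\|B-B'\|+\beta\varepsilon N}\sum_{k=0}^nZ_kP_k .
\end{equation}

\noindent\textbf{Step 3: The deleted edges.}
Put $\ell\coloneqq\lceil N^{3/4}\rceil$. Call a direction $j$ \emph{steep} at $\sg$ if
\[
V_k(F_j\sg)-V_j(F_j\sg)\ge\varepsilon\ell\quad\text{for some }k>j .
\]
By the Gaussian tail bound, this has probability at most $Ne^{-\varepsilon^2\ell^2/(2N)}$. The event only involves words whose first disagreement with $\sg$ is at position $j$. For fixed $\sg$, the events for different $j$ are therefore independent. Since $\varepsilon^2\ell^3\ge4N^2$, the probability that some $\sg$ has $\ell$ or more steep directions is at most
\[
2^N\binom N\ell\Big(Ne^{-\varepsilon^2\ell^2/(2N)}\Big)^{\ell}\le4^NN^\ell e^{-2N},
\]
which tends to zero. Suppose that there is no such $\sg$.

Consider an edge in direction $j$ between different cells. The values $V_0,\dots,V_{j-1}$ agree at its two endpoints. If both endpoints had $\kappa<j$, they would thus have the same $\kappa$ and lie in the same cell. So the edge is $\{\sg,F_j\sg\}$ with $\kappa(\sg)\ge j$, and we distinguish two cases.
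\begin{itemize}
\item If $\kappa(\sg)<j+\ell$, assign the edge to $\sg$. For given $\sg$, at most $\ell$ directions satisfy $j\le\kappa(\sg)<j+\ell$.
\item If $\kappa(\sg)\ge j+\ell$, assign it to $F_j\sg$. By the definition of $\kappa$ we have $V_{\kappa(\sg)}(\sg)-V_j(\sg)\ge\varepsilon\ell$, so $j$ is one of the fewer than $\ell$ steep directions at $F_j\sg$.
\end{itemize}
Lemma~\ref{lem:cut} applies with $d=2\ell$ and gives $\|B-B'\|\le CN^{7/8}$. By \eqref{eq:blocks}, with probability tending to one,
\[
\ln Z\le\max_{0\le k\le n}\ln(Z_kP_k)+CN^{7/8}.
\]
By \eqref{eq:conc}, the $n+2$ logarithms in this inequality all lie within $N^{7/8}$ of their means, again with probability tending to one. For large $N$ the two events intersect, which proves the upper bound.
\end{proof}

\subsection{Finishing the proof: the limit of large \texorpdfstring{$N$}{N}}

\begin{proposition}\label{prop:finite}
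Uniformly in $n\le N$ and in the variances $v_0,\dots,v_n$, the partition function \eqref{eq:Z} satisfies
\[
\ee\ln Z=\sum_{j=1}^n\max\{\varphi(\bar v_j),p\}+\mathcal O(N^{7/8}).
\]
\end{proposition}

\begin{proof}
Since $\varphi(\bar v_j)$ is non-increasing in $j$, the sum equals $\max_k(\Sigma_k+(n-k)p)$. This maximum is attained when $k$ is the number of indices $j$ with $\varphi(\bar v_j)>p$. Then $k\in\{0,n\}$ or $\bar v_k>\bar v_{k+1}$, so $k$ is a contact point. The claim follows from Lemmas~\ref{lem:classical} and~\ref{lem:quantum}.
\end{proof}

For a concave non-decreasing function $G\colon[0,\infty)\to[0,1]$ and $L\in[0,1]$, put
\[
I(G,L)\coloneqq\int_0^L\max\{\varphi(G'(x)),p\}\,dx .
\]
Within this class,
\begin{equation}\label{eq:cont}
G_N\to G\text{ pointwise on }(0,\infty)\ \text{ and }\ L_N\to L\qquad\Longrightarrow\qquad I(G_N,L_N)\to I(G,L).
\end{equation}
Indeed, concavity gives $G_N'\to G'$ almost everywhere and $G_N'(x)\le1/x$. By Lemma~\ref{lem:phi} the integrands converge almost everywhere and are dominated by $C(1+x^{-1/2})$.

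\begin{proof}[Proof of Theorem~\ref{thm:random}]
Choose the variances \eqref{eq:v}. Let $G_N$ be the concave hull on $[0,\infty)$ of the points $\big(k/N,A((k+1)/N)\big)$, $k=0,1,2,\dots$. Its slope on $((j-1)/N,j/N)$ is $\bar v_j$ for $1\le j\le N$. Proposition~\ref{prop:finite} thus reads $\ee\Phi_N=I(G_N,1)+\mathcal O(N^{-1/8})$. Moreover,
\begin{equation}\label{eq:sandwich}
\bar A(x)\le G_N(x)\le\bar A(x+1/N).
\end{equation}
The first inequality holds because $G_N$ is concave and $G_N(x)\ge G_N(\lfloor Nx\rfloor/N)\ge A(x)$. The second holds because its right side is concave and lies above the points. By \eqref{eq:cont}, $\ee\Phi_N$ converges to $I(\bar A,1)$, which is the right side of \eqref{eq:random}. Almost sure convergence follows from \eqref{eq:conc} and the Borel-Cantelli lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:hier}}\label{sec:hier}

As in \cite{MW22b}, we decouple the subtrees on which the hierarchical field is constant. Since Proposition~\ref{prop:finite} is uniform, all of them can be treated at once. Let $\bar A_y$ be the concave hull of $x\mapsto A(y+x)$ on $[0,\infty)$. Its right derivative on $(0,1-y)$ is $\bar a^{(y,1)}$, so that
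\begin{equation}\label{eq:Psi}
\Psi(y)\coloneqq I(\bar A_y,1-y)=\max_{y\le z\le1}\left(\int_0^{z-y}\varphi(\bar a^{(y,1)}(x))\,dx+(1-z)p\right).
\end{equation}
For $y\le y'$ the monotonicity of $A$ gives $\bar A_y(x)\le\bar A_{y'}(x)\le\bar A_y(x+y'-y)\le\bar A_y(x)+(y'-y)/x$. Hence $\bar A_y(x)$ is continuous in $y$ for $x>0$, and $\Psi$ is continuous by \eqref{eq:cont}.

\begin{proof}[Proof of Theorem~\ref{thm:hier}]
As explained in Section~\ref{sec:prep}, we may assume $|\mathfrak b|\le M$.

\medskip
\noindent\textbf{Step 1: Decoupling.}
Partition $\cQ_N$ into $\{\sg^0\}$ and the sets $T_1,\dots,T_N$, where $T_i$ consists of the configurations whose first disagreement with $\sg^0$ is at position $i$. On $T_i$ the field equals $N\eta(i/N)$. An edge from $T_i$ to a later set or to $\sg^0$ must have direction $i$, and we assign it to its endpoint in $T_i$. Lemma~\ref{lem:cut} then applies with $d=1$. By \eqref{eq:cov}, both $U$ and $h$ take the same value at $\sg^0$ as at the single point of $T_N$. Therefore
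\[
\Phi_N=\max_{1\le i\le N}\Big(\beta\eta(i/N)+\frac1N\ln Z^{(i)}\Big)+\mathcal O(N^{-1/2}),
\]
where $Z^{(i)}$ is the partition function of $U-B$ compressed to $T_i$.

\medskip
\noindent\textbf{Step 2: The limit.}
In law, $Z^{(i)}$ is of the form \eqref{eq:Z} with $n=N-i$, no longitudinal field, and $v_0+\dots+v_k=NA((i+k+1)/N)$. Let $G_{N,i}$ be the concave hull of the points $\big(k/N,A((i+k+1)/N)\big)$, $k\ge0$. Proposition~\ref{prop:finite}, \eqref{eq:conc}, a union bound and the Borel-Cantelli lemma show that almost surely
\[
\max_{1\le i\le N}\Big|\frac1N\ln Z^{(i)}-I(G_{N,i},1-i/N)\Big|\to0 .
\]
As in \eqref{eq:sandwich}, $\bar A_{i/N}(x)\le G_{N,i}(x)\le\bar A_{i/N}(x+1/N)$. By \eqref{eq:cont}, $I(G_{N,i},1-i/N)\to\Psi(y)$ along any sequence with $N\to\infty$ and $i/N\to y$. Compactness and the continuity of $\Psi$ thus give $I(G_{N,i},1-i/N)-\Psi(i/N)\to0$ uniformly in $i$. Consequently, almost surely,
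\[
\Phi_N=\max_{1\le i\le N}\big(\beta\eta(i/N)+\Psi(i/N)\big)+o(1)\ \longrightarrow\ \sup_{0\le y\le1}\big(\beta\eta(y)+\Psi(y)\big).
\]
In the last step we used that $1$ is a grid point, and that every $y<1$ is approached by grid points from a side on which $\eta$ is continuous. By \eqref{eq:Psi}, this is the first equality in \eqref{eq:hier}.

\medskip
\noindent\textbf{Step 3: The second expression.}
Fix $y<1$. Let $G_z$ be the concave hull of $A$ on $[y,z]$, and $G\coloneqq G_1$. Since $A$ is upper semicontinuous, the set $K\coloneqq\{x\in[y,1]:G(x)=A(x)\}$ is closed and contains $y$ and $1$, and $G$ is affine across each gap of $K$. For $z\in[y,1]$ let $z_0\coloneqq\max(K\cap[y,z])$. We have $G_z\le G$, with equality on $K\cap[y,z]$ and hence, by concavity, on all of $[y,z_0]$. On $[z_0,z]$ the slope of $G$ is constant, and it is at least the mean slope of $G_z$. As $\varphi$ is concave and non-decreasing, Jensen's inequality yields
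\[
\int_y^z\varphi(G_z'(x))\,dx\le\int_y^z\varphi(G'(x))\,dx ,
\]
with equality if $z\in K$. These are the integrals in the second and first line of \eqref{eq:hier}, respectively. The expression maximised in \eqref{eq:Psi} is continuous in $z$ and affine across each gap of $K$, so it has a maximiser in $K$. Hence the two suprema over $z$ agree for every $y$, the case $y=1$ being trivial.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:phi} and properties of the density}

The function $\lambda$ is convex and continuously differentiable. Hence $S(u)$, the value at zero of its tangent at $u$, is continuous and non-increasing for $u\ge0$. It is positive because $\ln2\cosh x>|x|\ge x\tanh x$. It follows that
\[
S(u)-\frac{au^2}2=f_a(u)-uf_a'(u)=-u^2\,\frac{d}{du}\frac{f_a(u)}u
\]
has exactly one positive zero $\beta_c(a)$ if $a>0$, and none if $a=0$. This expression is positive for $0<u<\beta_c(a)$ and negative for $u>\beta_c(a)$. As it decreases with $a$, the numbers $\beta_c(a)$ and $t(a)$ are non-increasing in $a$. We also see that $at^2/2\le S(t)$ at $t=t(a)$, and that this $t$ minimises $f_a(u)/u$ on $(0,\beta]$. If $t=\beta$, all terms in \eqref{eq:three} equal $f_a(\beta)$. Otherwise $f_a(t)=tf_a'(t)$, and they all equal $\beta f_a'(t)$.

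By \eqref{eq:three}, $\varphi$ is a minimum of positive affine functions of $a$ with slopes in $(0,\beta^2/2]$. It is therefore positive, concave, non-decreasing and Lipschitz continuous. The choice $u=\beta/(1+\sqrt a)$ and the bound $\lambda(u)\le\ln2+u\,\ee|\mathfrak h|$ give
\[
\varphi(a)\le(1+\sqrt a)\ln2+\beta\,\ee|\mathfrak h|+\frac{\beta^2}2\sqrt a .
\]
This proves Lemma~\ref{lem:phi}.

The monotonicity in $x$ claimed in Theorem~\ref{thm:random} follows because $\bar a$ is non-increasing. As a function of $\beta$, the density $\varphi(a)$ equals the convex function $f_a$ up to $\beta_c(a)$ and continues along its tangent, so it is convex. It is strictly increasing because $f_a'(u)=au+\ee[\mathfrak h\tanh u\mathfrak h]>0$ for $u>0$, unless $a=0$ and $\mathfrak h=0$ almost surely. \qed

\begin{thebibliography}{99}

\bibitem{AK14} L.-P. Arguin, N. Kistler. Microcanonical analysis of the random energy model in a random magnetic field. J. Stat. Phys. 157 (2014). arXiv:1402.2223.

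\bibitem{AP19} L.-P. Arguin, R. Persechino. The free energy of the GREM with random magnetic field. In: \emph{Statistical Mechanics of Classical and Disordered Systems}, Springer, 2019.

\bibitem{BLM13} S. Boucheron, G. Lugosi, P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{BK08} A. Bovier, A. Klimovsky. Fluctuations of the partition function in the GREM with external field. J. Math. Phys. 49 (2008). arXiv:0805.1478.

\bibitem{BK04} A. Bovier, I. Kurkova. Derrida's generalized random energy models 2: models with continuous hierarchies. Ann. Inst. H. Poincar\'e Probab. Statist. 40 (2004).

\bibitem{CCP87} D. Capocaccia, M. Cassandro, P. Picco. On the existence of thermodynamics for the generalized random energy model. J. Stat. Phys. 46 (1987).

\bibitem{Car10} E. Carlen. Trace inequalities and quantum entropy: an introductory course. Contemp. Math. 529 (2010).

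\bibitem{Der85} B. Derrida. A generalization of the random energy model which includes correlations between energies. J. Physique Lett. 46 (1985).

\bibitem{DG86} B. Derrida, E. Gardner. Magnetic properties and the function $q(x)$ of the generalised random-energy model. J. Phys. C 19 (1986).

\bibitem{Fri90} A. M. Frieze. On the independence number of random graphs. Discrete Math. 81 (1990).

\bibitem{GS07} C. Giardin\`a, S. Starr. Variational bounds for the generalized random energy model. J. Stat. Phys. 127 (2007).

\bibitem{Gold90} Y. Y. Goldschmidt. Solvable model of the quantum spin glass in a transverse field. Phys. Rev. B 41 (1990).

\bibitem{Hay06} T. P. Hayes. A simple condition implying rapid mixing of single-site dynamics on spin systems. Proceedings of FOCS 2006.

\bibitem{Ho23} F.-H. Ho. Negative moments of the CREM partition function in the high temperature regime. arXiv:2309.04329.

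\bibitem{KMW25} A. Kouraich, C. Manai, S. Warzel. The quantum random energy model is the limit of quantum $p$-spin glasses. arXiv:2505.02458.

\bibitem{Lyo97} R. Lyons. A simple path to Biggins' martingale convergence for branching random walk. In: \emph{Classical and Modern Branching Processes}, Springer, 1997.

\bibitem{MW20} C. Manai, S. Warzel. Phase diagram of the quantum random energy model. J. Stat. Phys. 180 (2020). arXiv:1909.07180.

\bibitem{MW22a} C. Manai, S. Warzel. Generalized random energy models in a transversal magnetic field: free energy and phase diagrams. Probab. Math. Phys. 3 (2022). arXiv:2007.03290.

\bibitem{MW22b} C. Manai, S. Warzel. The de Almeida-Thouless line in hierarchical quantum spin glasses. J. Stat. Phys. 186 (2022). arXiv:2106.01180.

\end{thebibliography}

\end{document}
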